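\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\s}{\mathsf{s}}
\newcommand{\D}{\mathsf{D}}

\title[A zero-sum equality fails for homocyclic $p$-groups]{The equality $\mathsf s_n(G)=\eta_n(G)+n-1$ fails for homocyclic $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a finite abelian group and $n$ a multiple of $\exp(G)$. The constants $\s_n(G)$ and $\eta_n(G)$ are the least lengths that force a zero-sum subsequence with exactly $n$ terms, and with between $1$ and $n$ terms, respectively. Gao conjectured that $\s_n(G)=\eta_n(G)+n-1$ for $n=\exp(G)$, and Wang and Zeng refuted this for $C_2^7\oplus C_6$. We show that, for proper multiples $n$ of the exponent, the equality fails for groups $C_q^r$ for every prime power $q$, and by arbitrarily large amounts. For odd $p$-groups whose Davenport constant slightly exceeds a large power $n$ of $p$, we determine both sides exactly. We do not settle the case $n=\exp(G)$ for $p$-groups.
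\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a nontrivial finite abelian group, and let $n$ be a positive multiple of $\exp(G)$. We write $\s_n(G)$ for the least $\ell$ such that any $\ell$ elements of $G$, repetitions allowed, include $n$ with sum zero. If any number of terms between $1$ and $n$ is accepted, the corresponding constant is $\eta_n(G)$. For $n=\exp(G)$ these are the Erd\H os--Ginzburg--Ziv constant $\s(G)$ and the constant $\eta(G)$; see \cite[Section~6]{GG06}. Adjoining $n-1$ zeros to an extremal sequence for $\eta_n(G)$ shows that
\[
 \Delta_n(G):=\s_n(G)-\eta_n(G)-n+1\ge0 .
\]
Gao \cite[Conjecture~2.3]{Gao03} conjectured that $\Delta_{\exp(G)}(G)=0$ for every $G$. The same equality for general $n$ was studied by Gao, Han, Peng and Sun \cite{GHPS}.

Gao's conjecture holds in rank at most two \cite{Reiher,GG06} and for exponent at most four \cite{Gao03}. Wang and Zeng \cite{WZ} recently disproved it for $C_2^7\oplus C_6$. Their lower bound comes from a binary construction of Sidorenko \cite{Sid20}, which needs $n\equiv2\pmod4$. That construction already gives $\Delta_6(C_2^7)>0$. It is natural to ask whether the failure depends on this interaction between the prime $2$ and an odd prime, or whether it also occurs for $p$-groups and in odd order.

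We have not been able to decide this for $n=\exp(G)$, which is the main case. We do decide it for proper multiples of the exponent. Here $\D(G)$ is the Davenport constant.

\begin{theorem}\label{thm:exact}
Let $q$ be a power of an odd prime $p$. There are constants $c(q)>0$ and $n_0(q)$ with the following property. Let $G$ be a finite abelian group of exponent $q$, let $n\ge n_0(q)$ be a power of $p$, and suppose that $\D(G)=n+t+1$ with $1\le t\le c(q)n$. Then
\[
 \s_n(G)=2\D(G)-1 .
\]
If moreover $n\ge(t+1)^2(t+1)!\,q^{t+1}$, then $\eta_n(G)=\D(G)+1$, and hence $\Delta_n(G)=t$.
\end{theorem}

\begin{theorem}\label{thm:fail}
\leavevmode
\begin{enumerate}
\item Let $p$ be an odd prime, and let $k\ge3$ satisfy $k\equiv-1\pmod{p-1}$. Then $\Delta_{kp}(C_p^r)>0$ for $r=(kp+1)/(p-1)$.
\item Let $q$ be any prime power and $M\ge1$ an integer. For every sufficiently large odd $k$ there is an $r$ with $\Delta_{kq}(C_q^r)>M$.
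\item For every sufficiently large even $n$ with $3\nmid n$, there is an $r$ with $\Delta_n(C_2^r)>n/60$.
\end{enumerate}
\end{theorem}

With $p=3$, part (1) covers every odd $k\ge3$. Its first instances are $\Delta_9(C_3^5)>0$ and $\Delta_{15}(C_5^4)>0$. Part (3) includes all large powers of two. Thus for every prime $p$ the equality fails in cases where both $|G|$ and $n$ are powers of $p$.

The lower bounds use standard sequences all of whose zero-sum subsequences have length divisible by a fixed integer; such sequences are studied in \cite{Schmid01}. The value $2\D(G)-1$ is the one that Schmid and Zhuang \cite{SZ} conjectured for $\s(G)$ when $G$ is a $p$-group with $\D(G)\le2\exp(G)-1$. Luo \cite{Luo} determined $\eta(G)$ in that range. Zero-sum subsequences slightly shorter than $\D(G)$ were investigated by Wang and Zhao \cite{WangZhao}. Our upper bounds for $\eta_n$ belong to that line of work, and special cases of them may be known.

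\section{Notation and preliminaries}
We write sequences multiplicatively, as in \cite{GG06}. For $S=g_1\cdots g_N$ and $I\subset[1,N]$, put $\sigma(I)=\sum_{i\in I}g_i$, and let $\sigma(S)=\sigma([1,N])$. We call $I$ \emph{zero-sum} if $\sigma(I)=0$, and \emph{short} if $1\le|I|\le n$. Both upper bounds rest on passing to complements: $I$ is zero-sum exactly when its complement has sum $\sigma(S)$.

The Davenport constant $\D(G)$ is the least length that forces a nonempty zero-sum subsequence. It is also the largest length of a minimal zero-sum sequence.

\begin{lemma}[Olson \cite{Olson}]\label{lem:olson}
Let $G=C_{n_1}\oplus\cdots\oplus C_{n_r}$ be a $p$-group. Then $\D(G)=1+\sum_i(n_i-1)$. Every sequence over $G$ of length at least $\D(G)$ satisfies
\[
 \sum_{I:\,\sigma(I)=0}(-1)^{|I|}\equiv0\pmod p,
\]
where the empty set is included in the sum.
\end{lemma}

Apply the first assertion to the terms $(g_i,1)$ of $G\oplus C_n$. If $n$ is a power of $p$, we obtain the following.
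\begin{equation}\label{eq:multiple}
\text{\parbox{.8\textwidth}{Any $\D(G)+n-1$ terms in a $p$-group $G$ contain a nonempty zero-sum subsequence whose length is divisible by $n$.}}
\end{equation}

\begin{lemma}[Erd\H os--Rado \cite{ER}]\label{lem:sunflower}
Any family of more than $w!\,(q-1)^w$ distinct $w$-element sets has $q$ members whose pairwise intersections all coincide.
\end{lemma}

\begin{lemma}[McEliece--Rodemich--Rumsey--Welch \cite{MRRW}]\label{lem:mrrw}
Fix $0<\delta<1/2$, and let $h$ be the binary entropy function. A binary linear code of length $N$ and minimum distance at least $\delta N$ has dimension at most
\[
 \Bigl(h\bigl(\tfrac12-\sqrt{\delta(1-\delta)}\bigr)+o(1)\Bigr)N\qquad(N\to\infty).
\]
\end{lemma}

We also need a familiar isoperimetric fact.

\begin{lemma}\label{lem:cube}
Let $Z\subset\F_p^r$ be nonempty, and let $m$ be an integer. Suppose that for each $z\in Z$ there are at least $m$ indices $i$ such that some point of $Z$ differs from $z$ in coordinate $i$ only. Then $|Z|\ge2^m$.
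\end{lemma}
\begin{proof}
This is trivial for $m\le0$. If $m\ge1$, some coordinate takes two values on $Z$. Each of the two corresponding slices of $Z$ satisfies the hypothesis with $m-1$, so induction applies.
\end{proof}

\section{Proofs of Theorems \ref{thm:exact} and \ref{thm:fail}}
We first give the lower bounds for $\s_n$. We then prove upper bounds for $\s_n$ and $\eta_n$, and combine them in the last subsection.

\subsection{The lower bounds}
\begin{lemma}\label{lem:lower}
Let $n$ be a multiple of the exponent of the group concerned.
\begin{enumerate}
\item If $G$ is a $p$-group and $n$ is odd, then $\s_n(G)\ge2\D(G)-1$.
\item If $n=kq$ with $k$ odd, then $\s_n(C_q^r)\ge2(r-1)(q-1)+1$.
\item If $r$ is even and $3\nmid n$, then $\s_n(C_2^r)\ge3r/2+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e_1,\ldots,e_r$ be a basis, with $e_i$ of order $n_i$.

For (1), take $\prod_ie_i^{n_i-1}(-e_i)^{n_i-1}$, which has length $2\D(G)-2$. A zero-sum subsequence uses $e_i$ and $-e_i$ equally often, since the two multiplicities are congruent modulo $n_i$ and smaller than $n_i$. Its length is therefore even.

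For (2), take $\prod_{i<r}e_i^{q-1}(e_r-e_i)^{q-1}$. A zero-sum subsequence uses $e_i$ and $e_r-e_i$ the same number of times, say $a_i$. The last coordinate gives $q\mid\sum a_i$. The length is thus divisible by $2q$, whereas $n$ is not.

For (3), take $\prod_{i\le r/2}e_{2i-1}\,e_{2i}\,(e_{2i-1}+e_{2i})$. A zero-sum subsequence contains all or none of each triple, so its length is divisible by $3$.
\end{proof}

\subsection{The upper bound for $\s_n$}
The following proposition holds for every prime $p$.

\begin{proposition}\label{prop:s}
Let $G$ be a $p$-group of exponent $q$, and let $n\ge q$ be a power of $p$. Suppose that $\D(G)=n+t+1$ with $1\le t<n$, and that
\begin{equation}\label{eq:range}
 \binom{2n+2t+1}{t}<2^{\,n/(q-1)-t-1}.
\end{equation}
Then $\s_n(G)\le2\D(G)-1$.
\end{proposition}
\begin{proof}
Put $N=2\D(G)-1=2n+2t+1$. Assume that $S=g_1\cdots g_N$ has no zero-sum subsequence of length $n$.

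\emph{Step 1: the rank is large.}
Let $G'$ be the subgroup generated by the terms of $S$, and let $r$ be its rank. If $\D(G')\le n$, then \eqref{eq:multiple}, applied to $2n-1$ terms of $S$, gives a zero-sum subsequence of length $n$. Hence
\[
 r(q-1)\ge\D(G')-1\ge n .
\]
Renumber the terms so that the images of $g_1,\ldots,g_r$ form a basis of $G'/pG'$. Use this basis to identify $G'/pG'$ with $\F_p^r$.

\emph{Step 2: completing small sets.}
Let $A\subset[1,N]$ have $t+1$ elements. There are $2n+t=\D(G)+n-1$ indices outside $A$. By \eqref{eq:multiple}, they contain a nonempty zero-sum set of size divisible by $n$. This size is not $n$ and is less than $3n$, so it is $2n$. Taking the complement, we find a set $B$ with
\begin{equation}\label{eq:complete}
 |B|=t,\qquad \sigma(A)+\sigma(B)=\sigma(S).
\end{equation}

\emph{Step 3: counting $t$-term sums.}
Put
\[
 X=\{\sigma(I):I\subset[1,N],\ |I|=t\},\qquad Z=X\cup(\sigma(S)-X)\subset G'.
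\]
Let $x=\sigma(I)$ with $|I|=t$, and let $i\in[1,r]\setminus I$. Applying \eqref{eq:complete} to $A=I\cup\{i\}$ gives
\[
 x+g_i=\sigma(S)-\sigma(B)\in Z,\qquad (\sigma(S)-x)-g_i=\sigma(B)\in Z .
\]
There are at least $r-t$ such indices $i$. The image of $Z$ in $\F_p^r$ therefore satisfies the hypothesis of Lemma~\ref{lem:cube} with $m=r-t$. Hence
\[
 2\binom Nt\ge|Z|\ge2^{r-t}\ge2^{\,n/(q-1)-t},
\]
contrary to \eqref{eq:range}.
\end{proof}

\subsection{The upper bounds for $\eta_n$}
Suppose that $\D(G)>n$. A minimal zero-sum sequence of length $\D(G)$ then has no short zero-sum subsequence, so $\eta_n(G)\ge\D(G)+1$. We give two conditions for equality. The first does not require a $p$-group.

\begin{proposition}\label{prop:eta}
Let $G$ have exponent $q$, and let $n$ be a multiple of $q$. If $\D(G)=n+t+1$ with $t\ge1$ and $n\ge(t+1)^2(t+1)!\,q^{t+1}$, then $\eta_n(G)=\D(G)+1$.
\end{proposition}
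\begin{proof}
Assume that $S$ has length $N=\D(G)+1=n+t+2$ and no short zero-sum subsequence. For each index $i$, the set $[1,N]\setminus\{i\}$ contains a nonempty zero-sum set, which must have at least $n+1$ elements. Its complement $W_i$ in $[1,N]$ satisfies
\[
 i\in W_i,\qquad |W_i|\le t+1,\qquad \sigma(W_i)=\sigma(S).
\]
The sets $W_i$ cover $[1,N]$, so at least $N/(t+1)$ of them are distinct. Among these, at least $N/(t+1)^2>(t+1)!\,q^{t+1}$ have the same size.

Lemma~\ref{lem:sunflower} supplies $q$ of them of the form $K\cup P_1,\ldots,K\cup P_q$, where $K,P_1,\ldots,P_q$ are pairwise disjoint and the $P_j$ are nonempty. Each $P_j$ has sum $\sigma(S)-\sigma(K)$. Thus $P_1\cup\cdots\cup P_q$ is zero-sum. It has at most $q(t+1)\le n$ elements, a contradiction.
\end{proof}

\begin{proposition}\label{prop:one}
Let $p$ be an odd prime and $G=C_p^r$. If $\D(G)=n+2$ for a multiple $n\ge2p$ of $p$, then $\eta_n(G)=n+3$.
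\end{proposition}
\begin{proof}
Assume that $S=g_1\cdots g_N$ has length $N=n+3=r(p-1)+2$ and no short zero-sum subsequence. Then $N$ is even, no term is zero, and no element occurs more than $p-1$ times. Put $u=\sigma(S)$. Every nonempty zero-sum set omits at most two indices.

Let $g_i\ne u$. The nonempty zero-sum sets avoiding $i$ are exactly the complements of the pairs $\{i,j\}$ with $g_i+g_j=u$, and they have even size. By Lemma~\ref{lem:olson}, applied to the $\D(G)$ terms other than $g_i$, the number of such $j$ is congruent to $-1$ modulo $p$. So $u-g_i$ occurs at least $p-1$ times among those terms. It follows that $u-g_i\ne g_i$ and that $u-g_i$ has multiplicity exactly $p-1$. Since $g_i\ne0$, we also have $u-g_i\ne u$. The same argument, applied to $u-g_i$, shows that $g_i$ has multiplicity $p-1$.

Consequently $S$ can be partitioned into single terms equal to $u$ and pairs with sum $u$. There are at least $N/2\ge p$ parts. Any $p$ of them form a zero-sum subsequence of length at most $2p\le n$, a contradiction.
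\end{proof}

\subsection{Completion of the proofs}
\begin{proof}[Proof of Theorem \ref{thm:exact}]
Choose $c=c(q)\in(0,1/4)$ so small that
\[
 c\log_2(3e/c)+c<\frac1{2(q-1)} .
\]
For $1\le t\le cn$ we have $2n+2t+1\le3n$, and therefore
\[
 \binom{2n+2t+1}{t}\le(3en/t)^t\le(3e/c)^{cn}.
\]
Hence \eqref{eq:range} holds once $n\ge n_0(q):=2q$. Proposition~\ref{prop:s} and Lemma~\ref{lem:lower}(1) give $\s_n(G)=2n+2t+1$. Under the additional hypothesis, Proposition~\ref{prop:eta} gives $\eta_n(G)=n+t+2$, so $\Delta_n(G)=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
(1) The integer $n=kp$ is odd, and $\D(C_p^r)=n+2$. Lemma~\ref{lem:lower}(1) and Proposition~\ref{prop:one} yield
\[
 \Delta_n(C_p^r)\ge(2n+3)-(n+3)-n+1=1 .
\]

(2) Put $n=kq$, and choose $r$ such that $t=r(q-1)-n$ satisfies $M+2q\le t<M+3q$. Then $\D(C_q^r)=n+t+1$, and $t$ is bounded independently of $k$. For large $k$, Proposition~\ref{prop:eta} gives $\eta_n(C_q^r)=n+t+2$. By Lemma~\ref{lem:lower}(2), $\s_n(C_q^r)\ge2n+2t-2q+3$. Hence
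\[
 \Delta_n(C_q^r)\ge t-2q+2>M .
\]

(3) Put $r=2\lceil1.08\,n\rceil$ and $N=\lfloor20n/9\rfloor$. The zero-sum subsets of a sequence of length $N$ over $C_2^r$ form a binary linear code of dimension at least $N-r=(0.028+o(1))N$. If none of them is short, this code has minimum distance greater than $n\ge0.45N$. But
\[
 h\bigl(\tfrac12-\sqrt{0.45\cdot0.55}\bigr)<h(0.00251)<0.026,
\]
so Lemma~\ref{lem:mrrw} excludes this for large $n$. Thus $\eta_n(C_2^r)\le20n/9$. Lemma~\ref{lem:lower}(3) gives $\s_n(C_2^r)>3.24\,n$, and therefore
\[
 \Delta_n(C_2^r)>\Bigl(3.24-\frac{20}9-1\Bigr)n=\frac{4n}{225}>\frac n{60}. \qedhere
\]
\end{proof}

\section{The case $n=\exp(G)$}
The preceding results single out $p$-groups for which Gao's conjecture would require extremal sequences of an unexpected kind. Let $G$, $n$ and $t$ satisfy all the hypotheses of Theorem~\ref{thm:exact}. Put $\widetilde G=G\oplus\langle f\rangle$ with $f$ of order $n$, so that $\widetilde G$ is a $p$-group of exponent $n$.

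\begin{proposition}\label{prop:layers}
We have $\s(\widetilde G)\ge4n+4t+1$. A sequence with all terms in $G\cup(G+f)$ and with no short zero-sum subsequence has length at most $3n+3t+1$.
\end{proposition}
\begin{proof}
Let $S$ be a sequence over $G$ of length $2n+2t$ with no zero-sum subsequence of length $n$. An $n$-term zero-sum subsequence of $S\cdot(f+S)$ must lie entirely in one of the two factors, which is impossible. This proves the first assertion.

For the second, at most $\eta_n(G)-1=n+t+1$ terms lie in $G$, and at most $\s_n(G)-1=2n+2t$ terms lie in $G+f$.
\end{proof}

Gao's equality for $\widetilde G$ would require a sequence of length at least $3n+4t+1$ with no short zero-sum subsequence. By Proposition~\ref{prop:layers}, at least $t$ of its terms would lie outside $G\cup(G+f)$. We do not know how to exclude such sequences, so Gao's conjecture for $p$-groups is left open.

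\end{document}
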